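\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,a4wide,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{problem*}{Problem}

\newcommand{\ip}[2]{{\left<#1,#2\right>}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}

\begin{document}

\title[The $2$-summing property and series-parallel norms]{The
  $2$-summing property and series-parallel norms on $\mathbb C^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  A Banach space has the $2$-summing property if every operator from
  it to a Hilbert space has $2$-summing norm equal to its operator
  norm.  In finite dimensions this is the condition under which a
  natural class of contractive representations of the algebra of
  analytic functions on the unit ball are completely contractive.
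  Arias, Figiel, Johnson and Schechtman showed that only two real
  spaces have the property, and that there are many complex ones.
  Here all two dimensional complex spaces with the property are
  determined.  They are the limits of the spaces built from
  $\ell_\infty^2$ by two explicit operations, one in series and one in
  parallel.  A two dimensional subspace of $\ell_\infty^m$ has the
  property exactly when the adjacency graph of the facets of its unit
  ball has no $K_4$ minor.  The two dimensional spaces of $d\times d$
  matrices with the property are also found, for every $d$.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

It has been known since Grothendieck's work in the 1950s that an
operator from a space of continuous functions to a Hilbert space is
automatically $2$-summing.  Recall that the \emph{$2$-summing norm}
$\pi_2(T)$ of an operator $T$ on a Banach space $X$ is the least $C$
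such that
\begin{equation*}
  \sum_j \|Tx_j\|^2 \leq C^2 \max_{h\in B_{X^*}} \sum_j |h(x_j)|^2
\end{equation*}
for all finite sequences $(x_j)$ in $X$, where $B_{X^*}$ is the closed
unit ball of the dual.  Always $\|T\| \leq \pi_2(T)$.  The space $X$
has the \emph{$2$-summing property} if equality holds for every
operator $T$ from $X$ to a Hilbert space.

Arias, Figiel, Johnson and Schechtman~\cite{AFJS} proved that this
property passes to the dual space, and that a space possessing it is
finite dimensional and as far as possible from Hilbert space.  They
also settled the real case, where the only examples are the line and
$\ell_\infty^2$.  Over $\mathbb C$ they found many more, among them
$\ell_\infty^3$, all of its subspaces, and the duals of these.  Their
work leaves the following.

\begin{problem*}[Classification problem]
  Which complex Banach spaces have the $2$-summing property?
\end{problem*}

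Bagchi and Misra~\cite{BM} reached the same problem from dilation
theory.  Let $X = (\mathbb C^n,\|\cdot\|)$, and for row vectors
$v_1,\dots,v_n$ consider the commuting matrices
$\left(\begin{smallmatrix} 0 & v_j \\ 0 & 0
  \end{smallmatrix}\right)$, which are relatives of Parrott's
example~\cite{Parrott} (see also~\cite{Paulsen}).  One can ask whether
$B_X$ is a complete spectral set for such a tuple whenever it is a
spectral set.  This is so precisely when $X$ satisfies a tensor norm
inequality called Property~P, which Pisier observed to be equivalent
to the $2$-summing property (see~\cite{BM,Ray17}).

Dimension two has received particular attention, and there the problem
has been studied one family at a time.  Misra, Pal and
Varughese~\cite{MPV} showed that $\ell_\infty^2$ is the only two
dimensional space of $2\times 2$ matrices with the property.
Ray~\cite{Ray17} ruled out a class of spaces whose balls are Reinhardt
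domains.  More recently he found a family of two dimensional spaces
with a unique operator space structure~\cite{Ray26}, a condition which
implies the $2$-summing property.  Gupta, Mal, Misra and
Ray~\cite{GMMR} showed that the converse implication fails for
subspaces of $\ell_\infty^3$.  They also review what is known for
spaces spanned by two matrices, namely the $2\times 2$ case and the
diagonal $3\times 3$ case.

In this paper the classification problem is solved in dimension two.
Starting from $\ell_\infty^2$, we repeatedly either divide a circular
arc of extreme points of the unit ball in two, or slice such an arc
off, creating two new arcs with the same end points.  The resulting
spaces are called \emph{series-parallel}.  We prove that a two
dimensional complex space has the $2$-summing property if and only if
it is a limit of series-parallel spaces (Theorem~\ref{thm:main}).  For
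a subspace of $\ell_\infty^m$ no limit is needed, and the property is
purely combinatorial: it holds if and only if the adjacency graph of
the facets of the ball has no $K_4$ minor
(Theorem~\ref{thm:polyhedral}).  A two dimensional space of $d\times
d$ matrices has the property if and only if it is series-parallel with
at most $d$ facets (Corollary~\ref{cor:matrices}).  Spaces of higher
dimension are not considered.

The starting point is a separation argument, which turns the problem
into one about the ranks of the extreme points of a convex set of
positive matrices.  This step is standard.  Extreme point arguments
are used in~\cite{AFJS}, and the dimension count we need is familiar
from the study of correlation matrices~\cite{GPW}.  The graph theory
goes back to Dirac~\cite{Dirac} and Duffin~\cite{Duffin}.  The minor
$K_4$ is also an obstruction in low rank matrix completion~\cite{LV},
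though the graph there is a pattern of specified entries, and those
results are not used.  The main difficulty lies with spaces which are
not polyhedral, since their balls need not admit any exact division of
the kind just described.  It is met by a first order approximation
combined with a maximum principle.

Section~\ref{sec:positive} contains the reformulation in terms of
positive matrices.  Series-parallel spaces are constructed in
Section~\ref{sec:crosses}.  Polyhedral spaces and spaces of matrices
are treated in Section~\ref{sec:polyhedral}, and arbitrary two
dimensional spaces in Section~\ref{sec:general}.  A few consequences
are noted at the end.

\section{Positive matrices associated to a norm}
\label{sec:positive}

From now on all spaces are complex and two dimensional.  Having chosen
a basis of $X$, write vectors as columns and functionals as rows.  Two
vectors, or two functionals, are equal \emph{up to phase} if one is a
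unimodular multiple of the other.  For a Hermitian $2\times 2$ matrix
$P$, set
\begin{equation*}
  N(P) = \max_{h\in B_{X^*}} hPh^*, \qquad\text{and let}\qquad
  K_X = \{P \geq 0 : N(P) \leq 1\}.
\end{equation*}
The function $N$ is convex, and $K_X$ is compact and convex.  Since
$N(xx^*) = \|x\|^2$, the singular matrices in $K_X$ are the $xx^*$
with $x\in B_X$.  Taking $A = T^*T$ and $P = \sum x_jx_j^*$ in the
definition, $X$ has the $2$-summing property if and only if
\begin{equation}
  \label{eq:P}
  \tr AP \leq \max_{x\in B_X} x^*Ax \qquad\text{for all } A\geq 0
  \text{ and } P\in K_X.
\end{equation}

\begin{proposition}
  \label{prop:extreme}
  The following are equivalent:
  \begin{enumerate}[(i)]
  \item $X$ has the $2$-summing property;
  \item no extreme point of $K_X$ is invertible;
  \item $K_X$ is the convex hull of $\{xx^* : x\in B_X\}$.
  \end{enumerate}
\end{proposition}

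\begin{proof}
  A compact convex set in finite dimensions is the convex hull of its
  extreme points, so (ii) implies (iii).  Clearly (iii)
  implies~\eqref{eq:P}.

  Assume (i), let $L\subseteq K_X$ be the convex hull in (iii), and
  let $P\in K_X$.  The set $\{Q - R : Q\in L,\ R\geq 0\}$ is closed
  and convex.  A Hermitian matrix $A$ strictly separating $P$ from
  this set would be positive and would violate~\eqref{eq:P}.  Hence
  $P\leq Q$ for some $Q\in L$.  Now suppose that $P$ is invertible.
  If $P = Q$, it is a convex combination of singular elements of
  $K_X$.  If $P\neq Q$, it lies strictly between $Q$ and $P -
  \epsilon(Q-P)$, and the latter is in $K_X$ for small $\epsilon > 0$.
  In neither case is $P$ extreme.
\end{proof}

Call $h\in B_{X^*}$ \emph{active} at $P\in K_X$ if $hPh^* = 1$, and
active at $x\in B_X$ if $|h(x)| = 1$.  If $P$ is a convex combination
with positive weights of matrices $x_kx_k^*$, $x_k\in B_X$, then $h$
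is active at $P$ if and only if it is active at every $x_k$.  This
will be used repeatedly.

\begin{lemma}
  \label{lem:derivative}
  Let $P\in K_X$ with $N(P) = 1$, and let $E$ be a Hermitian matrix
  such that $hEh^* \leq 0$ for every $h$ active at $P$.  Then $N(P+sE)
  \leq 1 + o(s)$ as $s\downarrow 0$.
\end{lemma}

\begin{proof}
  If $h_s$ attains the maximum defining $N(P+sE)$, then $N(P+sE) \leq
  1 + s\,h_sEh_s^*$.  Every cluster point of $h_s$ as $s\downarrow 0$
  is active at $P$.
\end{proof}

The space $X$ is \emph{polyhedral} if it is \emph{normed by} a finite
set $\Phi$ of functionals, meaning that $\|x\| = \max_{h\in\Phi}
|h(x)|$.  Equivalently, $X$ is isometric to a subspace of some
$\ell_\infty^m$.  Members of $\Phi$ are always identified when they
are equal up to phase.  The dual ball is the absolutely convex hull of
$\Phi$, so $N(P) = \max_{h\in\Phi} hPh^*$ for $P\geq 0$.

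\begin{lemma}
  \label{lem:three}
  Let $X$ be normed by a finite set $\Phi$.  If $P\in K_X$ is
  invertible and at most three members of $\Phi$ are active at $P$,
  then $P$ is not extreme.
\end{lemma}

\begin{proof}
  The Hermitian matrices have real dimension four, so there is a
  Hermitian $E\neq 0$ with $hEh^* = 0$ for every active $h\in\Phi$.
  Then $P\pm\epsilon E \in K_X$ for small $\epsilon$.
\end{proof}

A \emph{ridge point} of $\Phi$ is a vector in $B_X$ at which at least
two members of $\Phi$ are active.  Any other vector in $B_X$ can be
moved both ways along some line without leaving $B_X$.  Thus $B_X$ is
the convex hull of the ridge points.

A polyhedral space is normed by a unique \emph{minimal} set $\Phi$,
consisting of the extreme points of $B_{X^*}$.  Its members will be
called the \emph{facets} of $X$.  A norming set is minimal exactly
when each of its members is the only active one at some unit vector.
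The \emph{facet graph} $G(X)$ is the simple graph whose vertices are
the facets, two being adjacent if there are infinitely many unit
vectors, counted up to phase, at which both are active.

\section{Crosses and series-parallel spaces}
\label{sec:crosses}

A \emph{cross} is a triple $c = (f,g;\theta)$, where $f,g$ is a basis
of the dual space and $0 < \theta < \pi$.  No norm is involved in this
definition.  For real $t$ and $\phi$, define a vector $x_t$ and a
functional $h_\phi$ by
\begin{equation*}
  f(x_t) = 1,\quad g(x_t) = e^{it}, \qquad
  h_\phi = \frac{\sin(\theta-\phi)\, f + \sin\phi\; g}{\sin\theta}.
\end{equation*}
Then $h_0 = f$, $h_\theta = g$ and $h_\phi(x_{\pm\theta}) = e^{\pm
  i\phi}$.  We refer to $f$ and $g$ as the \emph{functionals} of $c$,
to $x_\theta$ and $x_{-\theta}$ as its \emph{ends}, and to $\theta$ as
its \emph{angle}.  The \emph{arc} of $c$ is $\{x_t : |t|\leq\theta\}$
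and the \emph{dual arc} is $\{h_\phi : 0\leq\phi\leq\theta\}$, both
taken up to phase.  The corresponding \emph{open} arcs are given by
strict inequalities.

The ends form a basis.  Hence a functional of modulus one at both ends
is, up to phase, $h_\phi$ for a unique $\phi\in[0,\pi)$.  The
\emph{opposite} cross $(f,-g;\pi-\theta)$ has the same ends as $c$.
Its arc is $\{x_t : \theta\leq t\leq 2\pi-\theta\}$ and its dual arc
is $\{h_\phi : \theta\leq\phi\leq\pi\}$.  Whenever two independent
functionals both have modulus one at each of two independent vectors,
these are, up to phase, the functionals and ends of a cross.

Let $\Delta_c = \{x : |f(x)|\leq 1,\ |g(x)|\leq 1\}$, and for
$x\in\Delta_c$ put $\zeta(x) = \overline{f(x)}g(x) \in
\overline{\mathbb D}$.  Say that $x$ is \emph{in front of} $c$ if
$\re\zeta(x) > \cos\theta$, and \emph{behind} $c$ if $\re\zeta(x) <
\cos\theta$.  To $h = \alpha f + \beta g$ associate the real affine
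function
\begin{equation*}
  \hat h(\zeta) = |\alpha|^2 + |\beta|^2 +
  2\re(\overline{\alpha}\beta\zeta), \qquad \zeta\in\mathbb C.
\end{equation*}
For $x\in\Delta_c$,
\begin{equation}
  \label{eq:hat}
  \hat h(\zeta(x)) - |h(x)|^2 = |\alpha|^2(1-|f(x)|^2) +
  |\beta|^2(1-|g(x)|^2) \geq 0.
\end{equation}
In particular $\hat h(e^{it}) = |h(x_t)|^2$.  Also,
\begin{equation}
  \label{eq:rho}
  \hat h_\phi(\zeta) = 1 + \rho_\phi(\re\zeta - \cos\theta), \qquad
  \rho_\phi = \frac{2\sin\phi\,\sin(\theta-\phi)}{\sin^2\theta}.
\end{equation}
Note that $\rho_\phi > 0$ for $0<\phi<\theta$ and $\rho_\phi < 0$ for
$\theta<\phi<\pi$.

\begin{lemma}
  \label{lem:one-side}
  Suppose that $|h|\leq 1$ at both ends of $c$, and that up to phase
  $h$ is neither $f$ nor $g$.  If $|h(x)|\geq 1$ for some
  $x\in\Delta_c$ in front of $c$, then $|h(x')| < 1$ for every
  $x'\in\Delta_c$ behind $c$.
\end{lemma}

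\begin{proof}
  Otherwise $\hat h\geq 1$ on the segment from $\zeta(x)$ to
  $\zeta(x')$ by~\eqref{eq:hat}, while $\hat h\leq 1$ on the chord
  from $e^{-i\theta}$ to $e^{i\theta}$.  The two segments cross at a
  point interior to both.  So $\hat h = 1$ on both of them, and hence
  everywhere.  This means that $\alpha\beta = 0$ and
  $|\alpha|^2+|\beta|^2 = 1$, contrary to assumption.
\end{proof}

There are two ways of splitting a cross.  For $|t|<\theta$, the
\emph{series split} of $c$ at $x_t$ is the pair
\begin{equation*}
  \left(f,\ e^{i(\theta-t)/2}g;\ \tfrac{\theta+t}{2}\right), \qquad
  \left(f,\ e^{-i(\theta+t)/2}g;\ \tfrac{\theta-t}{2}\right).
\end{equation*}
Up to phase these have the same functionals as $c$, and their arcs are
the two pieces into which $x_t$ divides the arc of $c$.  For
$0<\phi<\theta$, the \emph{parallel split} of $c$ at $h_\phi$ is the
pair
\begin{equation*}
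  (f,\ h_\phi;\ \phi), \qquad (h_\phi,\ g;\ \theta-\phi).
\end{equation*}
Up to phase these have the same ends as $c$.  In either kind of split
the two new angles add up to $\theta$.

A \emph{system} is a finite collection of crosses obtained from a
cross and its opposite by repeatedly replacing one member with the two
parts of a split.  A space is \emph{series-parallel} if it is normed
by the functionals of the crosses in a system.  A series split leaves
this norm unchanged.  The next lemma describes the effect of a
parallel split.

\begin{lemma}
  \label{lem:cut}
  Let $Y$ be normed by a finite set $\Phi$, and let $c = (f,g;\theta)$
  be a cross with $f,g\in\Phi$, such that all other members of $\Phi$
  have modulus less than one on the open arc of $c$.  Let
  $0<\phi<\theta$, and let $Y'$ be normed by $\Phi' =
  \Phi\cup\{h_\phi\}$.
  \begin{enumerate}[(i)]
  \item The open arc of $c$ lies outside $B_{Y'}$.  All other ridge
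    points of $\Phi$ lie in $B_{Y'}$, and $h_\phi$ is active at none
    of them except the ends of $c$.
  \item The ridge points of $\Phi'$ which are not ridge points of
    $\Phi$ make up the open arcs of the two parts of the parallel
    split at $h_\phi$.  On each of these, the only active members of
    $\Phi'$ are the two functionals of that part.
  \item If $Y$ has the $2$-summing property, then so does $Y'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  We first record two facts about a vector $x\in\Delta_c$.
  \begin{enumerate}[(a)]
  \item If $x$ is in front of $c$, then $|h(x)|<1$ for all
    $h\in\Phi\setminus\{f,g\}$.
  \item If $x$ is not in front of $c$, then $|h_\phi(x)|\leq 1$, with
    equality only at the ends of $c$.
  \end{enumerate}
  For (a), $\zeta(x)$ lies on the segment joining $e^{it}$ and
  $e^{-it}$ for some $|t|<\theta$, so $\hat h(\zeta(x)) < 1$.  For
  (b), combine~\eqref{eq:hat} and~\eqref{eq:rho}.  As both
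  coefficients of $h_\phi$ are nonzero, equality requires $|f(x)| =
  |g(x)| = 1$ and $\re\zeta(x) = \cos\theta$.

  By~\eqref{eq:rho}, $|h_\phi|>1$ on the open arc of $c$.  By (a), no
  other ridge point of $\Phi$ is in front of $c$.  So (i) follows from
  (b).

  Let $x$ be a ridge point of $\Phi'$ but not of $\Phi$.  Then
  $h_\phi$ and exactly one member of $\Phi$ are active at $x$.  By
  (b), $x$ is in front of $c$, and by (a) that member is $f$ or $g$.
  Suppose it is $f$, the other case being symmetric.  If $f(x) = 1$
  and $h_\phi(x) = e^{it}$ with $|t|\leq\pi$, then
  \begin{equation*}
    |g(x)|^2 = 1 - \frac{2\sin\theta\,\sin(\theta-\phi)}{\sin^2\phi}
    (\cos t - \cos\phi),
  \end{equation*}
  which is less than one exactly when $|t|<\phi$.  So $x$ is on the
  open arc of $(f,h_\phi;\phi)$.  Conversely, a point of this open arc
  has $|g|<1$.  It is then in front of $c$ by (b), and (a) applies to
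  it.  This proves (ii).

  Finally, let $P\in K_{Y'}$ be invertible.  Since $P\in K_Y$, it is a
  convex combination with positive weights of matrices $x_kx_k^*$,
  $x_k\in B_Y$.  If every $x_k$ is in $B_{Y'}$, then $P$ is not
  extreme in $K_{Y'}$.  Otherwise some $x_k$ is in front of $c$ by
  (b).  By (a), only $f$, $g$ and $h_\phi$ can then be active at $P$,
  and $P$ is not extreme by Lemma~\ref{lem:three}.  Now apply
  Proposition~\ref{prop:extreme}.
\end{proof}

\begin{proposition}
  \label{prop:sp}
  Let $Y$ be the series-parallel space given by a system $\mathcal C$.
  Then $Y$ has the $2$-summing property, $B_Y$ is the absolutely
  convex hull of the arcs of the crosses in $\mathcal C$, and $G(Y)$
  has no $K_4$ minor.
\end{proposition}

\begin{proof}
  Let $\Phi$ be the set of functionals of $\mathcal C$.  We claim
  that:
  \begin{itemize}
  \item $Y$ has the $2$-summing property;
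  \item the ridge points of $\Phi$ are exactly the points of the arcs;
  \item a point on the open arc of $c\in\mathcal C$ lies on no other
    arc, and the only members of $\Phi$ active there are the
    functionals of $c$.
  \end{itemize}
  For a cross and its opposite, $Y = \ell_\infty^2$.  The first claim
  then follows from Lemma~\ref{lem:three}, and the others are clear.
  All three are evidently preserved by a series split.  The second and
  third supply the hypothesis of Lemma~\ref{lem:cut}, which shows that
  all three are preserved by a parallel split.  This proves the claims,
  and with them the description of $B_Y$.

  Each $h\in\Phi$ is a functional of some $c\in\mathcal C$.  A small
  perturbation of a point on the open arc of $c$ gives a unit vector
  at which only $h$ is active, so $\Phi$ is minimal.  Thus $G(Y)$ is
  the simple graph underlying the multigraph with one edge for each
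  cross, joining its two functionals.  This multigraph begins as a
  double edge.  A series split doubles an edge and a parallel split
  subdivides one, and neither operation can create a $K_4$ minor.
\end{proof}

A cross is \emph{tight} for $X$ if its functionals lie in $B_{X^*}$
and its ends lie in $B_X$.  All four then have norm one, and the
opposite cross is also tight.

\begin{lemma}
  \label{lem:exists}
  A space $X$ with the $2$-summing property has a tight cross.  If $X$
  is polyhedral, the functionals of the cross can be chosen to be
  facets.
\end{lemma}

\begin{proof}
  Let $P$ maximize the determinant on $K_X$.  Then $P$ is invertible
  and $N(P) = 1$.  Suppose that all functionals active at $P$ vanish
  at some $v\neq 0$.  By Lemma~\ref{lem:derivative}, $N(P+svv^*)\leq
  1+o(s)$, whereas $\det(P+svv^*) = (1+s\,v^*P^{-1}v)\det P$.  After
  rescaling this contradicts maximality.  So two independent
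  functionals are active at $P$.  In the polyhedral case they can be
  taken to be facets, because an active functional is an absolutely
  convex combination of active facets.  By
  Proposition~\ref{prop:extreme} and the invertibility of $P$, both
  are active at each of two independent vectors.
\end{proof}

When working with a cross $c = (f,g;\theta)$ we use $f$ and $g$ as
coordinates, and write
\begin{equation}
  \label{eq:Pst}
  P(s,\tau) =
  \begin{pmatrix}
    1+\tau & \cos\theta + s \\ \cos\theta + s & 1-\tau
  \end{pmatrix}.
\end{equation}
In these coordinates the lower left entry of $xx^*$ is $\zeta(x)$.  The
matrix $P(0,0)$ is the average of $x_\theta x_\theta^*$ and
$x_{-\theta}x_{-\theta}^*$, and $hP(s,0)h^* = \hat h(\cos\theta+s)$.

\section{Polyhedral spaces and spaces of matrices}
\label{sec:polyhedral}

The one theorem needed from graph theory is due to Dirac~\cite{Dirac}:
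a finite simple graph with no $K_4$ minor has a vertex of degree at
most two.

\begin{theorem}
  \label{thm:polyhedral}
  For a two dimensional subspace $X$ of complex $\ell_\infty^m$, the
  following are equivalent:
  \begin{enumerate}[(i)]
  \item $X$ has the $2$-summing property;
  \item $X$ is series-parallel;
  \item $G(X)$ has no $K_4$ minor.
  \end{enumerate}
\end{theorem}

\begin{proof}
  Let $\Phi$ be the set of facets of $X$.  Proposition~\ref{prop:sp}
  shows that (ii) implies (iii).

  Assume (i).  By Lemma~\ref{lem:exists} there are systems of tight
  crosses whose functionals all belong to $\Phi$.  Choose one with as
  many functionals as possible, and let $Y$ be the space it defines,
  so that $B_X\subseteq B_Y$.  Suppose the inclusion is strict.  By
  Proposition~\ref{prop:sp}, some arc of the system contains a point
  outside $B_X$.  After at most two series splits at points of $B_X$,
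  the system contains a tight cross $c$ whose whole open arc lies
  outside $B_X$.

  For small $s>0$ the matrix $P(s,0)$ of~\eqref{eq:Pst} is positive,
  but is not in $K_X$.  Indeed, if it were, $f$ and $g$ would be
  active at it.  By Proposition~\ref{prop:extreme} it would be a
  convex combination of matrices $x_tx_t^*$ with $x_t\in B_X$, and
  these all have $\cos t\leq\cos\theta$.  As $\Phi$ is finite, there
  is an $h\in\Phi$ with $hP(s,0)h^*>1$ for arbitrarily small $s>0$.
  This $h$ is active at $P(0,0)$, and so at both ends of $c$.  Hence
  $h = h_\phi$ up to phase, and $0<\phi<\theta$ by~\eqref{eq:rho}.
  Since $|h|>1$ on the open arc of $c$, it is not a functional of the
  system.  The parallel split at $h_\phi$ now contradicts maximality.
  Therefore $X = Y$, proving (ii).

  It remains to show that (iii) implies (i), which is done by
  induction on $|\Phi|$.  If $|\Phi|\leq 3$, use
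  Lemma~\ref{lem:three}.  Otherwise, let $k\in\Phi$ have degree at
  most two in $G(X)$.  In the complex affine line $\{k = 1\}$, each
  other $h\in\Phi$ defines a closed disk $D_h = \{|h|\leq 1\}$.  Their
  intersection $F$ is the part of $B_X$ in this line, and it has
  nonempty interior by minimality of $\Phi$.  The circle $\partial
  D_h$ meets $F$ in an infinite set only if $h$ is adjacent to $k$.
  So all but finitely many boundary points of $F$, and hence all of
  them, lie on the circles of the neighbors of $k$.  By convexity, $F$
  is the intersection of the disks of the neighbors of $k$.

  If $F$ were a single disk $D_h$, then $B_X$ would contain the torus
  $|h| = |k| = 1$, and $\Phi$ would be $\{h,k\}$.  Thus $k$ has
  exactly two neighbors $f$ and $g$, and $F = D_f\cap D_g$ is a lens.
  Its two corners are the ends of a tight cross $c = (f,g;\theta)$.
  Replacing $c$ by its opposite if necessary, $k = h_\phi$ up to
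  phase, where $0<\phi<\theta$.  Let $c'$ and $c''$ be the parts of
  the parallel split at $h_\phi$.  Up to phase their arcs lie in
  $D_f\cap D_g$, and so in $B_X$.

  Let $h\in\Phi\setminus\{f,g,k\}$, and suppose that $|h|\geq 1$
  somewhere on the open arc of $c$.  By Lemma~\ref{lem:one-side},
  $|h|\leq 1$ on the arc of the opposite cross.  This cross, together
  with $c'$ and $c''$, forms a system with functionals $f,g,k$, and
  $|h|\leq 1$ on all three of its arcs.  By Proposition~\ref{prop:sp},
  $|h|\leq\max\{|f|,|g|,|k|\}$ everywhere, contradicting minimality.

  Lemma~\ref{lem:cut} therefore applies to the space $Y$ normed by
  $\Phi\setminus\{k\}$, with $Y' = X$.  The set $\Phi\setminus\{k\}$
  is minimal for $Y$.  By part (i) of that lemma, every edge of $G(Y)$
  other than $fg$ is an edge of $G(X)$.  So $G(Y)$ is a subgraph of
  the graph obtained from $G(X)$ by contracting $kf$, and it has no
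  $K_4$ minor.  By induction $Y$ has the $2$-summing property, and by
  part (iii) of the lemma so does $X$.
\end{proof}

As an illustration, let $\omega = e^{2\pi i/3}$ and $1/2 < r \leq
1/\sqrt2$, and consider the norm
\begin{equation*}
  \|(z,w)\| = \max\{|z|,\ |w|,\ r|z+w|,\ r|z+\omega w|,\
  r|z+\omega^2w|\}.
\end{equation*}
Each of the last three functionals slices an open arc off the circle
$\{(1,e^{it})\}$.  These arcs are disjoint when $r\leq 1/\sqrt3$, and
the space is then series-parallel.  When $r > 1/\sqrt3$, the matrices
in $K_X$ with unit diagonal form a face of $K_X$ whose off-diagonal
entries have modulus at most $r^{-2}-2 < 1$.  So $K_X$ has invertible
extreme points, and the $2$-summing property fails.

\begin{corollary}
  \label{cor:matrices}
  A two dimensional space $X$ of $d\times d$ matrices, with the
  operator norm, has the $2$-summing property if and only if it is a
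  series-parallel space with at most $d$ facets.
\end{corollary}

\begin{proof}
  Only necessity needs proof.  Write $M(x)$ for the matrix
  corresponding to $x\in X$.  Let $\Phi$ consist of the functionals in
  $B_{X^*}$, up to phase, which are active at two independent vectors.
  Given $h\in\Phi$, choose independent $x,x'\in B_X$ with $h(x) =
  h(x') = 1$.  Then $\|x+x'\| = 2$, so there are unit vectors
  $u,v\in\mathbb C^d$ with $\ip{M(x)v}{u} = \ip{M(x')v}{u} = 1$.  The
  contractions $M(x)$ and $M(x')$ must map $v$ to $u$, and their
  adjoints must map $u$ to $v$.  By linearity,
  \begin{equation*}
    M(z)v = h(z)u \quad\text{and}\quad M(z)^*u = \overline{h(z)}v,
    \qquad z\in X.
  \end{equation*}
  If $h'$ is another member of $\Phi$, with vectors $u',v'$, then
  $h(z)\ip{u}{u'} = \ip{M(z)v}{u'} = h'(z)\ip{v}{v'}$ for all $z$.
  Since $h$ and $h'$ are independent, $v\perp v'$.  Hence $|\Phi|\leq
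  d$.

  By Proposition~\ref{prop:extreme}, a functional act at an invertible
  element of $K_X$ belongs to $\Phi$.  So $N(P) = \max_{h\in\Phi}hPh^*$
  for all positive definite $P$, and by continuity also for $P =
  xx^*$.  Thus $X$ is normed by $\Phi$, and
  Theorem~\ref{thm:polyhedral} applies.
\end{proof}

For $d = 2$ this recovers the result of~\cite{MPV} mentioned in the
introduction.  For $d = 3$ it says that the subspaces of
$\ell_\infty^3$ are, up to isometry, the only examples.

\section{Approximation by series-parallel spaces}
\label{sec:general}

Now let $X$ be an arbitrary two dimensional space.  To measure how
well a cross $c = (f,g;\theta)$ can be refined so as to fit the norm
of $X$, define
\begin{equation*}
  w(c) = \max\left\{\|f\|,\ \|g\|,\ \max_{|t|\leq\theta}\|x_t\|\right\},
  \qquad W(c) = \inf_{\mathcal D}\ \max_{d\in\mathcal D} w(d).
\end{equation*}
The infimum is over all collections $\mathcal D$ obtained from $\{c\}$
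by finitely many splits.  Since $f(x_0) = 1$, we have $w\geq 1$, and
so $W\geq 1$.  Crosses are topologized as triples.

\begin{lemma}
  \label{lem:W}
  Let $c = (f,g;\theta)$ be a cross.
  \begin{enumerate}[(i)]
  \item If $c',c''$ is a split of $c$, then $W(c)\leq
    \max\{W(c'),W(c'')\}$.
  \item If $T$ is an invertible operator on $X$ and $Tc =
    (fT^{-1},gT^{-1};\theta)$, then $W(Tc)\leq
    \max\{\|T\|,\|T^{-1}\|\}\,W(c)$.
  \item The function $W$ is upper semicontinuous.
  \item $W(c)\leq \sec(\theta/2)\,
    \max\{\|f\|,\|g\|,\|x_\theta\|,\|x_{-\theta}\|\}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (i) is immediate, and (ii) holds because $T$ commutes with
  splitting.  A finite sequence of splits is specified by their types,
  the members to which they are applied, and the ratios in which the
  angles are divided.  With these fixed, the resulting crosses depend
  continuously on $c$.  So $W$ is an infimum of continuous functions,
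  giving (iii).  For (iv), put $u_t = e^{-it/2}x_t$.  Then
  \begin{equation*}
    u_t = \frac{\sin\frac{\theta+t}{2}\; u_\theta +
      \sin\frac{\theta-t}{2}\; u_{-\theta}}{\sin\theta},
  \end{equation*}
  and for $|t|\leq\theta$ the two coefficients are nonnegative with
  sum $\cos(t/2)/\cos(\theta/2)$.
\end{proof}

A tight cross will be called \emph{indivisible} if its open arc misses
$B_X$ and its open dual arc misses $B_{X^*}$.  A tight cross which is
not indivisible splits into two tight crosses.  The next lemma, which
is where the $2$-summing property enters, shows that an indivisible
cross can still be moved slightly forward.

\begin{lemma}
  \label{lem:advance}
  Suppose that $X$ has the $2$-summing property and that $c =
  (f,g;\theta)$ is indivisible.  Then there are $f_n,g_n\in B_{X^*}$
  and $y_n,y_n'\in B_X$, converging to $f$, $g$, $x_\theta$ and
  $x_{-\theta}$ respectively, such that
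  \begin{enumerate}[(i)]
  \item $f_n$ and $g_n$ are both active at $y_n$ and at $y_n'$;
  \item neither $y_n$ nor $y_n'$ is behind $c$;
  \item $|f_n(x_\pi)|\leq 1$ and $|g_n(x_\pi)|\leq 1$;
  \item up to phase, either $f_n\neq f$ or $g_n\neq g$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Use the matrices of~\eqref{eq:Pst}.  A functional active at $P(0,0)$
  is active at both ends, so up to phase it is some $h_\phi$.  As $c$
  is indivisible, $\rho_\phi\leq 0$.  By Lemma~\ref{lem:derivative},
  $N(P(s,0))\leq 1+o(s)$.  Testing with $f$ and $g$ shows that
  $N(P(s,\tau))\geq 1+|\tau|$.  So for small $s>0$ the function
  $\tau\mapsto N(P(s,\tau))$ attains its minimum $\nu_s$ at some
  $\tau_s$, with $\nu_s = 1+o(s)$ and $\tau_s = o(s)$.  Put $Q_s =
  P(s,\tau_s)/\nu_s$.  For small $s$ this is an invertible element of
  $K_X$ whose off-diagonal entry is greater than $\cos\theta$, and
  $Q_s\to P(0,0)$.

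  If $\tau>\tau_s$ and $h = \alpha f+\beta g$ attains the maximum
  defining $N(P(s,\tau))$, then
  \begin{equation*}
    (\tau-\tau_s)(|\alpha|^2-|\beta|^2) = hP(s,\tau)h^* -
    hP(s,\tau_s)h^* \geq 0.
  \end{equation*}
  Letting $\tau\downarrow\tau_s$ produces a functional $f_s$ which is
  active at $Q_s$ and has $|\alpha|\geq|\beta|$.  Letting
  $\tau\uparrow\tau_s$ similarly produces a functional $g_s$ which is
  active at $Q_s$ and has $|\alpha|\leq|\beta|$.

  By Proposition~\ref{prop:extreme} and Carath\'eodory's theorem,
  $Q_s$ is a convex combination with positive weights of five matrices
  $z_{s,k}z_{s,k}^*$, where the $z_{s,k}\in B_X$ need not be distinct.
  Both $f_s$ and $g_s$ are active at every $z_{s,k}$.  At least one
  $z_{s,k}$ is in front of $c$, because of the off-diagonal entry of
  $Q_s$.  Since $x_\pi$ is behind $c$, Lemma~\ref{lem:one-side} gives
  $|f_s(x_\pi)|\leq 1$ and $|g_s(x_\pi)|\leq 1$.  (For a functional
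  equal to $f$ or $g$ up to phase, this is trivial.)

  Pass to a sequence $s\to 0$ along which the functionals, vectors and
  weights all converge.  The limit of $f_s$ is active at $P(0,0)$, so
  up to phase it is an $h_\phi$ with $\rho_\phi\leq 0$.  On the other
  hand,
  \begin{equation*}
    1 - \rho_\phi(1+\cos\theta) = |h_\phi(x_\pi)|^2 \leq 1.
  \end{equation*}
  Hence $\rho_\phi = 0$, and the limit is $f$ or $g$ up to phase.  It
  is $f$, since $|\alpha|\geq|\beta|$.  In the same way the limit of
  $g_s$ is $g$.

  If $f_s = f$ and $g_s = g$ up to phase, then a vector $z_{s,k}$ in
  front of $c$ would be on the open arc, which misses $B_X$.  This
  gives (iv).  So for small $s$, one of $f_s$ and $g_s$ is neither $f$
  nor $g$ up to phase, and Lemma~\ref{lem:one-side} shows that no
  $z_{s,k}$ is behind $c$.

  The limit of each $z_{s,k}$ thus lies in $B_X$, is not behind $c$,
  and has $f$ and $g$ active.  By indivisibility it is an end of $c$,
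  up to phase.  Both ends occur as limits, since $P(0,0)$ is
  invertible.  Choose one of the sequences $z_{s,k}$ for each end, and
  adjust phases.
\end{proof}

The crosses found in this way need not arise from $c$ by splitting.
However, they do so up to an error of second order.

\begin{lemma}
  \label{lem:second-order}
  Under the hypotheses of Lemma~\ref{lem:advance}, there are tight
  crosses $c_n$ of angle $\theta-\sigma_n$, with $\sigma_n>0$ and
  $\sigma_n\to 0$, such that
  \begin{equation*}
    W(c) \leq \max\left\{(1+O(\sigma_n^2))\,W(c_n),\
      1+O(\sigma_n)\right\}.
  \end{equation*}
\end{lemma}

\begin{proof}
  Take the sequences of Lemma~\ref{lem:advance}.  Choose phases so
  that $f_n$, $g_n$, $y_n$ and $y_n'$ are as close as possible to
  their limits, and let $\delta$ be the largest of the four distances.
  Then $\delta\to 0$, and $\delta>0$ by (iv).  Below, $n$ is large and
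  all implied constants are independent of $n$.  Write $u\approx v$ if
  $u = e^{i\gamma}v+O(\delta^2)$ for some real $\gamma$.

  The function $(h,x)\mapsto\log|h(x)|$ is smooth near $(f,x_\theta)$,
  so its mixed second difference satisfies
  \begin{equation*}
    \log|f_n(y_n)| - \log|f_n(x_\theta)| - \log|f(y_n)| +
    \log|f(x_\theta)| = O(\delta^2).
  \end{equation*}
  The first and last terms vanish, and the two remaining logarithms
  are nonpositive.  So each of them is $O(\delta^2)$.  The same holds
  for the other three pairings of a functional with an end.  Thus
  $f_n$ and $g_n$ have modulus $1+O(\delta^2)$ at both ends of $c$,
  while $f$ and $g$ have modulus $1+O(\delta^2)$ at $y_n$ and $y_n'$.
  It follows that there are real numbers $a,a',b,b'$, each
  $O(\delta)$, with
  \begin{equation}
    \label{eq:approx}
    y_n\approx x_{\theta-2a}, \qquad y_n'\approx x_{-\theta+2a'},
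    \qquad f_n\approx h_b, \qquad g_n\approx h_{\theta-b'}.
  \end{equation}

  By Lemma~\ref{lem:advance}(ii), $\cos(\theta-2a)\geq\cos\theta -
  O(\delta^2)$, so $a\geq -O(\delta^2)$.  By
  Lemma~\ref{lem:advance}(iii) and~\eqref{eq:rho}, $\rho_b\geq
  -O(\delta^2)$.  Since $\rho_b = 2b/\sin\theta+O(b^2)$, this gives
  $b\geq -O(\delta^2)$.  The same bounds hold for $a'$ and $b'$.  We
  may therefore take all four numbers to be nonnegative without
  affecting~\eqref{eq:approx}.  Put $\sigma = a+a'+b+b'$.
  By~\eqref{eq:approx} and the definition of $\delta$, we have $\delta
  = O(\sigma+\delta^2)$.  Hence $\sigma$ and $\delta$ are comparable.

  Now split $c$ in series at $x_{\theta-2a}$ and $x_{-\theta+2a'}$,
  keeping the middle part.  This is the cross $(f,e^{i(a-a')}g;
  \theta')$, where $\theta' = \theta-a-a'$.  Next use parallel splits
  to remove an angle $b$ on the side of the first functional and an
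  angle $b'$ on the side of the second.  Any split removing a zero
  angle is omitted.  The remaining cross $d$ has angle
  $\theta-\sigma$, its ends are $x_{\theta-2a}$ and $x_{-\theta+2a'}$
  up to phase, and its functionals are
  \begin{align*}
    \frac{\sin(\theta'-b)\,f + \sin b\; e^{i(a-a')}g}{\sin\theta'}
    &\approx h_b, \\
    \frac{\sin b'\, f + \sin(\theta'-b')\, e^{i(a-a')}g}{\sin\theta'}
    &\approx h_{\theta-b'}.
  \end{align*}

  By~\eqref{eq:approx}, phases can be chosen so that $f_n$, $g_n$,
  $y_n$ and $y_n'$ are within $O(\delta^2)$ of the functionals and
  ends of $d$.  The values of $g_n/f_n$ at $y_n$ and $y_n'$ are then
  unimodular, and within $O(\delta^2)$ of $e^{\pm i(\theta-\sigma)}$.
  After changing the phase of $g_n$ by a further $O(\delta^2)$, they
  equal $e^{\pm i(\theta-\sigma_n)}$, where $\sigma_n = \sigma +
  O(\delta^2) > 0$.  So $c_n = (f_n,g_n;\theta-\sigma_n)$ is a tight
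  cross, and $\sigma_n$ is comparable to $\delta$.

  Multiply $a$, $a'$, $b$ and $b'$ by $\sigma_n/\sigma$.  This moves
  $d$ by $O(\delta^2)$ and makes its angle exactly $\theta-\sigma_n$.
  Then $d = Tc_n$ for an operator $T = I+O(\delta^2)$, and
  Lemma~\ref{lem:W}(ii) gives $W(d)\leq(1+O(\delta^2))W(c_n)$.  At
  most four crosses were discarded in passing from $c$ to $d$.  Each
  has angle $O(\delta)$, and its functionals and ends have norm
  $1+O(\delta)$.  By Lemma~\ref{lem:W}(iv), $W\leq 1+O(\delta)$ on
  each of them.  The result now follows from Lemma~\ref{lem:W}(i).
\end{proof}

\begin{proposition}
  \label{prop:W}
  If $X$ has the $2$-summing property, then $W(c) = 1$ for every tight
  cross $c$.
\end{proposition}

\begin{proof}
  Write $\theta(c)$ for the angle of $c$.  Suppose that $c_0$ is tight
  and $W(c_0)>1$, and choose $\epsilon>0$ with $W(c_0) -
  \epsilon\theta(c_0) > 1$.  We maximize $W-\epsilon\theta$ over the
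  tight crosses of angle at most $\theta(c_0)$.  By
  Lemma~\ref{lem:W}(iv), the angles along a maximizing sequence stay
  away from $0$.  The tight crosses with angle in a compact
  subinterval of $(0,\pi)$ form a compact set.  Indeed, their
  functionals and ends are bounded, and the matrix of values of the
  functionals at the ends has determinant of modulus $2\sin\theta$.
  By Lemma~\ref{lem:W}(iii), the maximum is attained at some $c$.
  Then $W(c)>1$, and every tight cross $d$ with $\theta(d)<\theta(c)$
  satisfies
  \begin{equation}
    \label{eq:max}
    W(d) \leq W(c) - \epsilon(\theta(c)-\theta(d)).
  \end{equation}

  If $c$ split into two tight crosses, \eqref{eq:max} would contradict
  Lemma~\ref{lem:W}(i).  So $c$ is indivisible.  Since $W(c)>1$,
  Lemma~\ref{lem:second-order} and~\eqref{eq:max} give, for large $n$,
  \begin{equation*}
    W(c) \leq (1+O(\sigma_n^2))\,(W(c)-\epsilon\sigma_n).
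  \end{equation*}
  This is impossible, as $\sigma_n>0$ and $\sigma_n\to 0$.
\end{proof}

\begin{theorem}
  \label{thm:main}
  A two dimensional complex Banach space $X$ has the $2$-summing
  property if and only if for every $\eta>0$ there is a
  series-parallel space $Y$, with the same underlying vector space,
  such that
  \begin{equation}
    \label{eq:close}
    (1+\eta)^{-1}\|x\|_X \leq \|x\|_Y \leq (1+\eta)\|x\|_X
    \qquad\text{for all } x.
  \end{equation}
\end{theorem}

\begin{proof}
  Suppose that such spaces $Y$ exist.  Each has the $2$-summing
  property by Proposition~\ref{prop:sp}.  So~\eqref{eq:close} gives
  $\pi_2(T)\leq(1+\eta)^2\|T\|$ for every operator $T$ from $X$ to a
  Hilbert space, and $\eta$ is arbitrary.

  Conversely, let $X$ have the $2$-summing property.  By
  Lemma~\ref{lem:exists} it has a tight cross.  Applying
  Proposition~\ref{prop:W} to this cross and to its opposite yields a
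  system in which every cross has $w\leq 1+\eta$.  Let $Y$ be the
  corresponding series-parallel space.  The functionals of the system
  have norm at most $1+\eta$ in $X^*$, which is the right hand
  inequality in~\eqref{eq:close}.  The arcs lie in $(1+\eta)B_X$, and
  by Proposition~\ref{prop:sp} so does $B_Y$.  This is the left hand
  inequality.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Limits cannot be avoided in Theorem~\ref{thm:main}.  The space
$\ell_1^2$ has the $2$-summing property, being the dual of
$\ell_\infty^2$, but it is not polyhedral.  It is approximated using
parallel splits alone, starting from a cross whose ends are the two
coordinate vectors.  More generally, since the property passes to
duals~\cite{AFJS}, Theorem~\ref{thm:polyhedral} also classifies the
two dimensional quotients of $\ell_1^m$ which have it.

Every $2$-connected graph with no $K_4$ minor can be obtained from a
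double edge by doubling and subdividing edges~\cite{Duffin}.  By the
proof of Proposition~\ref{prop:sp}, each such graph is therefore the
facet graph of a space with the $2$-summing property.  Already
$\ell_\infty^4$ has two dimensional subspaces with four facets and the
property, and these do not embed isometrically in $\ell_\infty^3$.

Finally, the results can be read in terms of dilations by way
of~\cite{BM}.  Consider the unit balls in $\mathbb C^2$ which are
complete spectral sets for each of the square zero pairs described in
the introduction for which they are spectral sets.  These are exactly
the limits of the balls of series-parallel spaces.  On the ball of any
other norm, rational dilation fails for a pair of this kind.

\end{document}
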